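\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}\newtheorem{corollary}{Corollary}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}\newcommand{\HG}{{\mathcal H}_\Gamma}

\begin{document}
\title{On Prediction from a Past with Infinitely Many Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $m$ be the normalized Lebesgue measure on the unit circle $\T$. By a weight we mean a nonnegative function $w\in L^1(\T)$. For $\Lambda\subset\Z$ put $E(\Lambda):=\{z^n:n\in\Lambda\}$.

By the theorem of Szeg\H{o} and Kolmogorov \cite{GS,K41}, the system $E(\N)$, $\N=\{1,2,\dots\}$, is complete in $L^2(\T,w)$ exactly when
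\begin{equation}\label{int}
\int_\T\log w\,dm=-\infty .
\end{equation}
For a stationary sequence $(X_n)$ with spectral density $w$, this says when $X_0$ can be linearly predicted from its past without error.

Suppose now that the values $X_{-n}$, $n\in\Gamma$, were not observed. For which sets $\Gamma\subset\N$ does the theorem remain true? If it fails, what should replace (\ref{int})? Questions of this kind go back to Kolmogorov, see \cite{K45,OU}.

Finite sets $\Gamma$ do not affect completeness; for the corresponding prediction errors see \cite{KPI}. Infinite sets were studied by Olevskii and Ulanovskii \cite{OU}. They considered bounded monotone weights, for which (\ref{int}) is caused by one deep zero. They proved that every $\Gamma$ with $\sum_{\gamma\in\Gamma}\gamma^{-1/2}<\infty$ can then be removed, and that the squares cannot. For general weights they showed that a set containing arbitrarily long intervals cannot be removed. This leaves open the case of sets such as $\{2^k\}$ or $\{k!\}$. Paulsen \cite{P} treats the problem for Markoff measures, and related prediction problems are studied in \cite{BKS,CW}.

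In this paper we consider arbitrary weights. We show that no infinite set can be removed under condition (\ref{int}). We also show that for lacunary sets there is still a theorem of Szeg\H{o}'s type, with a fractional power of the logarithm. For $0<p\le1$ consider the condition

\medskip\noindent
(A$_p$) \quad $\displaystyle\int_\T|\log w|^p\,dm=\infty$.

\medskip\noindent
Thus (A$_1$) is (\ref{int}), and the condition becomes stronger as $p$ decreases. Our first result answers the first question completely.

\begin{theorem}\label{t1}
The system $E(\N\setminus\Gamma)$ is complete in $L^2(\T,w)$ for every weight satisfying (\ref{int}) if and only if $\Gamma$ is finite.

Moreover, if $\Gamma$ is infinite and $p>e/(e+2)=0.576\dots$, then the system is incomplete for some continuous weight satisfying {\rm(A$_p$)}.
\end{theorem}

Call $\Gamma=\{\gamma_1<\gamma_2<\dots\}$ $q$-lacunary, $q>1$, if $\gamma_{k+1}\ge q\gamma_k$ for all $k$. Denote by $R=R(q)$ the least positive integer such that $q^{R-1}(q-1)>1$. In particular, $R=1$ for $q>2$.

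\begin{theorem}\label{t2}
Let $\Gamma$ be $q$-lacunary. Then $E(\N\setminus\Gamma)$ is complete in $L^2(\T,w)$ whenever $w$ satisfies {\rm(A$_p$)} with some $p<1/(R+1)$. For $q>2$, any $p<1/2$ suffices.
\end{theorem}

For a class of arithmetic sets we find the exact exponent. Consider two properties of $\Gamma$:

\medskip\noindent
(B) For some integer $b\ge2$, the number $M_k$ of elements of $\Gamma$ not divisible by $b^k$ is finite for each $k$, and $\log(1+M_k)=o(k)$.

\medskip\noindent
(C$_M$) $\Gamma$ contains $\{n,2n,\dots,Mn\}$ for infinitely many $n$.

\begin{theorem}\label{t3}
{\rm(i)} If $\Gamma$ satisfies {\rm(B)}, then $E(\N\setminus\Gamma)$ is complete in $L^2(\T,w)$ whenever $w$ satisfies {\rm(A$_p$)} with some $p<1/2$.

{\rm(ii)} For every $p>1/2$ there is $M$ such that, if $\Gamma$ satisfies {\rm(C$_M$)}, the system is incomplete for some continuous weight satisfying {\rm(A$_p$)}.
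\end{theorem}

For example, the set
$$\Gamma=\{j\,2^k:\ 1\le j\le k\}$$
satisfies (B) and all the conditions (C$_M$). So (A$_p$) guarantees prediction with this set missing if $p<1/2$, and does not if $p>1/2$. Likewise, $1/2$ is the sharp exponent for the class of finite unions of geometric progressions with a common integer ratio. These unions are lacunary, so no exponent above $1/2$ is valid for all lacunary sets. The cases we do not settle are listed in sec.~\ref{s5}.

\section{Functions with Sparse Negative Spectrum}\label{s2}

Set
$$\HG:=\{f\in L^1(\T):\ \hat f(-n)=0,\ n\in\N\setminus\Gamma\}.$$
If $\Phi\in L^2(\T,w)$ is orthogonal to $E(\N\setminus\Gamma)$, then $f=\bar\Phi w$ belongs to $\HG$. Hence the system is incomplete if and only if some non-trivial $f\in\HG$ satisfies $\int|f|^2/w\,dm<\infty$, where $0/0:=0$. Write $\log^-x:=\log^+(1/x)$. For such an $f$ we have, wherever $f\neq0$,
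\begin{equation}\label{dual}
\log^-w\le\log^+(|f|^2/w)+2\log^-|f|,
\end{equation}
and the first term on the right is integrable. Conversely, any non-trivial $f\in\HG\cap L^2$ shows incompleteness for the weight $w=|f|^2$. So the problem is to decide which powers of $\log|f|$ are integrable for $f\in\HG$.

If $\Gamma$ is finite, then $z^Nf\in H^1$ for some $N$, and $\log|f|\in L^1$. Together with (\ref{dual}) this gives the `if' part of Theorem \ref{t1}. All other statements in Theorems \ref{t1}--\ref{t3} follow from the next two results.

\begin{theorem}\label{t4}
Assume that $\Gamma$ is $q$-lacunary and $0<p<1/(R+1)$, or that $\Gamma$ satisfies {\rm(B)} and $0<p<1/2$. Then every non-trivial $f\in\HG$ satisfies
$$m\{|f|<e^{-L}\}=O(L^{-p}),\quad L\to\infty .$$
Consequently, $|\log|f||^p\in L^1$ for all $p$ in the same range.
\end{theorem}

\begin{theorem}\label{t5}
Assume that $\Gamma$ is infinite and $p>e/(e+2)$, or that $p>1/2$ and $\Gamma$ satisfies {\rm(C$_M$)} with a sufficiently large $M=M(p)$. Then there is a continuous $f\in\HG$ such that
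$$\hat f(0)\ne0,\qquad \int_\T(\log^-|f|)^p\,dm=\infty .$$
\end{theorem}

Since $\hat f(0)\ne0$, in our counterexamples it is the value $X_0$ itself that cannot be predicted.

Theorem \ref{t5} may be compared with two known results. Nazarov proved that a non-trivial lacunary $L^2$ series has an integrable logarithm, and even all powers of it are integrable; see \cite{N93} and the account in \cite{Ni}. Volberg \cite{V} proved that $\log|f|$ is integrable when the negative Fourier coefficients of $f$ decay fast enough. We see that adding a lacunary series to an analytic function can destroy this property, however sparse the prescribed spectrum is.

\section{Proof of Theorem \ref{t4}}\label{s3}

We denote by $C$ various positive constants, and write $\|\cdot\|_r$ for the norm in $L^r(m)$, with $\|\cdot\|=\|\cdot\|_2$. If $f$ has no negative frequencies, the theorem follows from $\log|f|\in L^1$. So we may assume that $\hat f(-\gamma)\ne0$ for some $\gamma\in\Gamma$.

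\subsection{Auxiliary Lemmas}

For a bounded real function $V$ on $\T$, let $P_tV(\zeta)$ be its Poisson integral at $e^{-t}\zeta$. Then $P_tP_{t'}=P_{t+t'}$. The outer function $\varphi$ with $|\varphi|=e^V$ satisfies $|\varphi(e^{-t}\zeta)|=e^{P_tV(\zeta)}$.

A function $f\in L^1$ whose spectrum is bounded from below extends analytically to $0<|z|<1$. For such $f$ put
$$Q_tf(\zeta):=f(e^{-t}\zeta),\qquad T_\gamma f:=Q_{1/\gamma}\big(f+\gamma^{-1}zf'\big).$$
These operators multiply $\hat f(j)$ by $e^{-tj}$ and by $(1+j/\gamma)e^{-j/\gamma}$, respectively. Both preserve $\hat f(0)$, and $T_\gamma$ deletes the frequency $-\gamma$. Deleting frequencies by differentiation is a familiar device in the proofs of Tur\'an type inequalities, see \cite{N93}.

\begin{lemma}\label{l1}
Let $s\ge2$, $0\le V\le s$ and $r\in\{1,2\}$. Let $f\in L^r$ have spectrum in $[-\gamma,\infty)$, where $\gamma\ge0$ is an integer. Then, with an absolute constant $C$,
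\begin{align*}
\|e^{P_tV}Q_tf\|_r&\le e\,\|e^Vf\|_r\quad\text{if } t\gamma\le1,\\
\|e^{P_{1/\gamma}V}T_\gamma f\|_r&\le Cs\,\|e^Vf\|_r\quad\text{if }\gamma\ge1.
\end{align*}
\end{lemma}

Indeed, $G:=z^\gamma\varphi f$ belongs to $H^r$, and $\|G\|_r=\|e^Vf\|_r$. This gives the first inequality. Next,
$$\varphi\,(f+\gamma^{-1}zf')=\gamma^{-1}z^{1-\gamma}\,(G'-G\varphi'/\varphi).$$
On the circle $|z|=\rho:=e^{-1/\gamma}$ we have $|z^{1-\gamma}|\le e$. The Cauchy and Herglotz formulas give
$$\|G'(\rho\,\cdot)\|_r\le\frac{\|G\|_r}{1-\rho},\qquad \Big|\frac{\varphi'}{\varphi}\Big|\le\frac{2s}{1-\rho}.$$
Since $1/(1-\rho)\le2\gamma$, the second inequality follows.

\begin{corollary}\label{c1}
Let $s\ge2$ and $0\le V\le s$. If $f\in L^1$ has at most $M$ negative frequencies, then
$$\log|\hat f(0)|+\int_\T V\,dm\le\log\|e^Vf\|_1+M\log(Cs).$$
\end{corollary}

To see this, delete the negative frequencies one by one, starting with the lowest. We obtain $F\in H^1$ and $t\ge0$ such that $F(0)=\hat f(0)$ and $\|e^{P_tV}F\|_1\le(Cs)^M\|e^Vf\|_1$. The last left-hand side is at least $|F(0)\varphi(0)|=|\hat f(0)|\exp\int V\,dm$.

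\medskip
The next lemma handles infinitely many frequencies at once. It uses the triangular structure of lacunary series under the backward shift, which is also behind the cyclicity theorem of Douglas, Shapiro and Shields \cite{DSS}. Fix $\alpha=\alpha(q)$ so large that
\begin{equation}\label{alpha}
\alpha\ge q/(q-1),\qquad q^{R-1}(q-1)>1+1/\alpha .
\end{equation}
Let $\Pi_n$ be the orthogonal projection of $L^2$ onto the frequencies $\le n$.

\begin{lemma}\label{l2}
Let $\Gamma$ be $q$-lacunary, $f\in\HG\cap L^2$, and $\varphi\in H^\infty$ with $\varphi(0)\neq0$. Put $D(j):=\|\Pi_j\varphi\|$. Given an integer $n\ge0$, write
$$f=f_0+h,\qquad h:=\sum_{\gamma\in\Gamma,\ \gamma>\alpha n}\hat f(-\gamma)z^{-\gamma}.$$
Then for $0<\varepsilon<1$,
$$\|\Pi_n(\varphi f_0)\|^2+\varepsilon D(n)^2\|h\|^2\le\Big(\frac{\|\varphi\|}{D(n)}\Big)^{2R/(1-\varepsilon)}\|\varphi f\|^2 .$$
\end{lemma}

\noindent{\it Proof.} Let $\gamma_1<\gamma_2<\dots$ now denote the elements of $\Gamma$ greater than $\alpha n$, and let $\gamma_0$ be the preceding element of $\Gamma\cup\{0\}$. Put
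$$a_k:=\hat f(-\gamma_k),\quad v_k:=\Pi_n(\varphi z^{-\gamma_k}),\quad u_0:=\Pi_n(\varphi f_0),\quad u_k:=u_{k-1}+a_kv_k .$$
The spectrum of $u_{k-1}$ lies in $[-\gamma_{k-1},n]$. The norm of $v_k$ is $D_k:=D(\gamma_k+n)$, and the part of $v_k$ with frequencies below $-\gamma_{k-1}$ has norm $d_k:=D(\gamma_k-\gamma_{k-1}-1)$. By (\ref{alpha}), $\gamma_k-\gamma_{k-1}\ge(1-1/q)\gamma_k>n$. So $d_k\ge D(n)$.

Set $x:=|a_k|d_k$, $y:=\|u_{k-1}\|$ and $\tau:=(D_k^2/d_k^2-1)^{1/2}$. Then
$$\|u_k\|^2\ge x^2+(y-\tau x)^2 .$$
The inequalities of Cauchy--Schwarz and Bernoulli give
$$(1-\varepsilon)x^2+(y-\tau x)^2\ge\frac{y^2}{1+\tau^2/(1-\varepsilon)}\ge\frac{y^2}{(1+\tau^2)^{1/(1-\varepsilon)}} .$$
Therefore
$$\|u_k\|^2\ge\varepsilon D(n)^2|a_k|^2+(d_k/D_k)^{2/(1-\varepsilon)}\|u_{k-1}\|^2 .$$
Iterate this, using $d_k\le D_k$ and $u_k\to\Pi_n(\varphi f)$ in $L^2$. We get
$$\|u_0\|^2+\varepsilon D(n)^2\|h\|^2\le\Big(\prod_k\frac{D_k}{d_k}\Big)^{2/(1-\varepsilon)}\|\varphi f\|^2 .$$

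Now $D_k/d_k$ is the product of the numbers $D(j)/D(j-1)\ge1$ over all $j$ in $[\gamma_k-\gamma_{k-1},\gamma_k+n]$. Every such $j$ satisfies $j>n$ and
$$(1-1/q)\gamma_k\le j\le(1+1/\alpha)\gamma_k .$$
By (\ref{alpha}) and lacunarity, a given $j$ occurs for at most $R$ values of $k$. Hence $\prod_k D_k/d_k\le(\|\varphi\|/D(n))^R$, which proves the lemma.

\medskip
We also need an elementary inequality. Here and below $\beta:=(R+1)\eta$.

\begin{lemma}\label{l3}
Given $0<\lambda<1$, there is $0<\kappa<1$ such that the following holds for all sufficiently small $\eta>0$. If $X$ is any random variable with values in $[0,1]$, and
$$Y:=\frac1{1-\beta}\max\big\{\E X-R\eta-\eta^2,\ \E\min(X,1-\beta)\big\},$$
then $Y^\kappa\ge(1+\lambda\eta)\,\E X^\kappa$.
\end{lemma}

\noindent{\it Proof.} Choose $\kappa<1$ and $0<\delta<1/2$ with $\kappa>0$ and $\kappa(1-2R\delta)>\lambda$. Take $\eta$ so small that $\beta\le\delta/2$. We may assume $x:=\E X>0$. Note that $\E X^\kappa\le x^\kappa$ and $Y\ge x$. Let $\nu$ be the probability that $X>1-\beta$.

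If $x\ge1-\delta$, the first term in the maximum gives
$$Y/x\ge1+(1-2R\delta)\eta-O(\eta^2).$$
If $\nu\le x/2$, the second term gives
$$Y\ge\frac{x-\beta\nu}{1-\beta}\ge(1+\beta/2)x\ge(1+\eta)x .$$
In both cases the claim follows.

Assume that $x<1-\delta$ and $\nu>x/2$. The function $\psi(u):=1+\kappa(u-1)-u^\kappa$ is nonnegative for $u\ge0$. For $u\ge1+\delta/2$ we have $\psi(u)\ge cu$, with some $c=c(\kappa,\delta)\in(0,1)$. Since $X>1-\beta$ implies $X/x\ge1+\delta/2$,
$$1-\E X^\kappa/x^\kappa=\E\psi(X/x)\ge c\,\nu(1-\beta)/x\ge c/4 .$$
So $Y^\kappa\ge x^\kappa\ge(1-c/4)^{-1}\E X^\kappa$, which suffices for small $\eta$.

\subsection{Sets Satisfying (B)}

Here we compare $f$ with its rotation by a root of unity. For arithmetic methods in the related problem of pseudocontinuation of lacunary series, see Aleksandrov \cite{A97}.

Fix $\gamma\in\Gamma$ with $\hat f(-\gamma)\ne0$. Put $S:=\{|f|<e^{-L}\}$ and $\ell:=m(S)$. We may assume that $\ell\ge L^{-1/2}$. Let $N=b^k$ be the least power of $b$ with $N\ge4\gamma/\ell$. Then $N\le4b\gamma\sqrt L$, and so $1+M_k\le L^{o(1)}$ by (B).

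For $\omega^N=1$ put $S_\omega:=\{z\in S:\omega z\in S\}$. By the Cauchy--Schwarz inequality,
$$N\sum_{\omega^N=1}m(S_\omega)=\int_\T\Big(\sum_{\omega^N=1}{\bf 1}_S(\omega z)\Big)^2dm\ge N^2\ell^2 .$$
The roots with $\omega^\gamma=1$ contribute at most $\gamma\ell\le N\ell^2/4$ to $\sum m(S_\omega)$. Hence there is a root with $\omega^\gamma\ne1$ and $m(S_\omega)\ge\ell^2/2$.

The function $F(z):=z^\gamma\big(f(z)-f(\omega z)\big)$ has at most $M_k$ negative frequencies, and
$$|\hat F(0)|=|\hat f(-\gamma)|\,|1-\omega^{-\gamma}|\ge4|\hat f(-\gamma)|/N .$$
For $V:=L\,{\bf 1}_{S_\omega}$ we have $\|e^VF\|_1\le2\|f\|_1+2$. Corollary \ref{c1} now gives
$$L\ell^2/2\le M_k\log(CL)+\log N+C\le L^{o(1)} .$$
Thus $\ell\le L^{-1/2+o(1)}$, as required.

\subsection{Lacunary Sets}

In general there is no rotation that cancels all high frequencies, and we argue by induction on scales. The next lemma replaces $f$ by a function which is less small than $f$, but is small on a larger set.

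\begin{lemma}\label{l4}
Let $\Gamma$ be $q$-lacunary, $0<\beta\le1/4$, $s\ge s_0(q)$ and $s^*:=(1-\beta)s$. Assume that
$$f\in\HG\cap L^2,\quad \hat f(0)=1,\quad 0\le V\le s,\quad \|e^Vf\|\le B\le e^{s/4}.$$
Then there exist $t\ge0$ and $f^*\in\HG\cap L^2$ with $\widehat{f^*}(0)=1$ such that
\begin{align}
\|e^{P_tV}\|&\le e^{(1-\eta)s},\label{a}\\
\|f^*\exp(P_t\min(V,s^*))\|&\le Be^{C\log^2s},\label{b}\\
\|f^*\exp(P_tV-R\eta s)\|&\le Be^{C\log^2s},\label{c}
\end{align}
where $C$ depends only on $q$.
\end{lemma}

\noindent{\it Proof.} If $\|e^V\|\le e^{(1-\eta)s}$, take $t=0$ and $f^*=f$. Assume the opposite inequality. Let $\varphi$ be outer with $|\varphi|=e^V$. We shall use Lemma \ref{l2} with $\varepsilon=1/s$. Since $\|\varphi\|\le e^s$, it shows that
\begin{equation}\label{use}
\|\Pi_n(\varphi f_0)\|+s^{-1/2}D(n)\|h\|\le CBe^{R\eta s}\quad\text{if }\ D(n)\ge\tfrac12e^{(1-\eta)s}.
\end{equation}

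First, $|\varphi(0)|<e^{(1-\eta)s}$. Otherwise (\ref{use}) applies with $n=0$, where $\Pi_0(\varphi f_0)=\varphi(0)$. This gives $e^{s^*}\le CB$, which is false for large $s$.

By continuity there is $\tau>0$ such that $\|e^{P_\tau V}\|=\|Q_\tau\varphi\|=e^{(1-\eta)s}$. Put $n:=\lceil2s/\tau\rceil$. Then
$$\|Q_\tau\varphi\|^2\le D(n)^2+e^{-2n\tau}\|\varphi\|^2\le D(n)^2+1 .$$
So (\ref{use}) applies with this $n$. It gives $\|h\|\le C\sqrt s\,Be^{-s^*}$, and hence
\begin{equation}\label{f0}
\|f_0\,e^{\min(V,s^*)}\|\le C\sqrt s\,B,\qquad\|\Pi_n(\varphi f_0)\|\le CBe^{R\eta s}.
\end{equation}

Let $\Gamma':=\Gamma\cap(1/\tau,\alpha n]$. This set has at most $C\log s$ elements: either $n\le4s/\tau$ and we use lacunarity, or $n=1$. Define an operator $T$ by applying $T_\gamma$ for all $\gamma\in\Gamma'$ in decreasing order of $\gamma$, and then $Q_\tau$. Put
$$t:=\tau+\sum_{\gamma\in\Gamma'}1/\gamma,\qquad f^*:=Tf_0 .$$
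Then $f^*\in\HG\cap L^2$ and $\widehat{f^*}(0)=1$. Since $t\ge\tau$, (\ref{a}) holds. By Lemma \ref{l1},
\begin{equation}\label{T}
\|e^{P_tW}TF\|\le e^{C\log^2s}\|e^WF\|
\end{equation}
whenever $0\le W\le s$ and $F\in\HG\cap L^2$ has spectrum in $[-\alpha n,\infty)$. Taking $W=\min(V,s^*)$ and $F=f_0$, we get (\ref{b}).

To prove (\ref{c}), write $f_0=F_1+F_2$, where $F_1:=\Pi_n(\varphi f_0)/\varphi$. Since $1/\varphi\in H^\infty$, the spectrum of $F_2$ lies in $(n,\infty)$. Also, by (\ref{f0}),
$$\|F_2\|\le\|\varphi f_0\|\le C\sqrt s\,Be^s .$$
The operator $T$ multiplies each coefficient of $F_2$ by a number between $0$ and $e^{-n\tau}\le e^{-2s}$. So $\|e^{P_tV}TF_2\|\le C\sqrt s\,B$.

The function $F_1$ has the same negative spectrum as $f_0$, and $\|e^VF_1\|\le CBe^{R\eta s}$ by (\ref{f0}). Applying (\ref{T}) to $F_1$ with $W=V$, we obtain (\ref{c}). The lemma is proved.

\medskip
We now finish the proof of Theorem \ref{t4}, in four steps.

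1. Multiply $f$ by $z^\gamma$, where $\hat f(-\gamma)\ne0$. This replaces $\Gamma$ by $(\Gamma-\gamma)\cap\N$, which is again $q$-lacunary. So we may assume that $\hat f(0)=1$.

Kolmogorov's inequality gives $\|\Pi_0F\|_{1/2}\le C\|F\|_1$ for trigonometric polynomials $F$. On polynomials with spectrum in $-\Gamma\cup\{0\}$ the $L^{1/2}$ and $L^2$ norms are equivalent, see \cite[Ch.~V]{Z}. Applying both facts to the Fej\'er means of $f$, we get
$$f=h+g,\qquad h\in L^2,\quad g\in H^1,\quad g(0)=0,$$
where $h$ has no positive frequencies.

2. Let $L$ be large and $S:=\{|f|<e^{-L}\}$. We pass to an $L^2$ function by a standard analytic cut-off. Let $H$ be the Herglotz integral of $|g|/L^2$, and put $\Theta:=H/(1+H)$. On $\T$ we have $\Re H=|g|/L^2$, and so
$$|\Theta|\le\min(1,|H|),\qquad |g|\,|1-\Theta|\le L^2 .$$
Put $f_{(0)}:=h+g\,(1-\Theta^{\lceil2L\rceil})$. Then $f_{(0)}\in\HG$, its mean value is $1$, and $\|f_{(0)}\|\le CL^3$.

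Let $S_0:=S\cap\{|H|\le1/2\}$. By the weak type inequality for the conjugate function, $m(S\setminus S_0)\le CL^{-2}$. On $S_0$ we have $|g|\le L^2$, so
$$|f_{(0)}|\le e^{-L}+L^24^{-L}\le2e^{-L}.$$
Thus, with $V_0:=L\,{\bf 1}_{S_0}$, we have $\|e^{V_0}f_{(0)}\|\le CL^3$.

3. Fix $\lambda<1$. Take $\kappa$ and a small $\eta$ as in Lemma \ref{l3}, with $\beta\le1/4$. From now on the constants may depend on $\eta$. Put $s_i:=(1-\beta)^iL$, and let $N$ be the first index with $s_N<\log^4L$. Then $N\le C\log L$.

For $i<N$ apply Lemma \ref{l4} to $f_{(i)}$, $V_i$ and $s_i$. It provides $t$ and $f_{(i+1)}:=f_{(i)}^*$. Set
$$V_{i+1}:=\min\Big(s_{i+1},\ \max\big\{P_tV_i-R\eta s_i,\ P_t\min(V_i,s_{i+1})\big\}\Big).$$
Then $0\le V_{i+1}\le s_{i+1}$. By (\ref{b}) and (\ref{c}), each step multiplies the bound for $\|e^{V_i}f_{(i)}\|$ by at most $2e^{C\log^2L}$. So for all $i<N$ this bound is at most $e^{C\log^3L}\le e^{s_i/4}$, and the lemma does apply at every step.

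4. Put $I_i:=\int(V_i/s_i)^\kappa\,dm$. Then $I_0=m(S_0)$ and $I_N\le1$. By (\ref{a}), outside a set of measure at most $e^{-2\eta^2s_i}\le L^{-2}$ we have
$$P_tV_i\le(1-\eta+\eta^2)s_i,\quad\text{that is,}\quad P_tV_i-(R\eta+\eta^2)s_i\le s_{i+1}.$$
At every such point $\zeta$,
$$V_{i+1}\ge\max\big\{P_tV_i-(R\eta+\eta^2)s_i,\ P_t\min(V_i,s_{i+1})\big\}.$$
Apply Lemma \ref{l3} to $X=V_i/s_i$, with the harmonic measure at $e^{-t}\zeta$ as the probability (the point mass at $\zeta$ if $t=0$). We get
$$(V_{i+1}/s_{i+1})^\kappa\ge(1+\lambda\eta)\,P_t\big[(V_i/s_i)^\kappa\big]$$
at these points. Integration gives $I_{i+1}\ge(1+\lambda\eta)(I_i-L^{-2})$. Hence
$$m(S)\le(1+\lambda\eta)^{-N}+(N+C)L^{-2}\le\Big(\frac{\log^4L}{L}\Big)^\theta+\frac1L,$$
where
$$\theta:=\frac{\log(1+\lambda\eta)}{-\log(1-(R+1)\eta)} .$$
As $\eta\to0$, $\theta$ tends to $\lambda/(R+1)$. Since $\lambda<1$ is arbitrary, Theorem \ref{t4} is proved.

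\section{Proof of Theorem \ref{t5}}\label{s4}

Let $M\in\N$ and $K,G>0$. Call the triple $(M,K,G)$ {\it admissible} if there is a polynomial $A=\sum_{j=1}^Ma_j\bar z^j$ with the following property. For every complex $c$ with $|c|\le e^G$ there is $h\in H^\infty$ such that
$$h(0)=c,\qquad\int_\T\log^+|A+h|\,dm\le K .$$
It is essential that $A$ does not depend on $c$.

\begin{proposition}\label{p1}
Assume that $(M,K,G)$ is admissible and that $\Gamma$ satisfies {\rm(C$_M$)}. Then the conclusion of Theorem \ref{t5} holds for every $p>K/G$.
\end{proposition}

With $A=0$, Jensen's inequality forces $G\le K$. We first show that negative frequencies allow $G>K$. Then we prove the proposition.

\subsection{Two Admissible Triples}

\begin{lemma}\label{l5}
{\rm(i)} The triple $(1,K,G)$ is admissible whenever $G<K+\log(2K)$.

{\rm(ii)} For every $K\ge1$ there is $M$ such that $(M,K+3,2K-1)$ is admissible.
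\end{lemma}

Theorem \ref{t5} follows from this lemma and Proposition \ref{p1}. Indeed, every infinite set satisfies (C$_1$), and (i) with $K=e/2$ makes $K/G$ arbitrarily close to $e/(e+2)$. In (ii) the ratio tends to $1/2$ as $K\to\infty$.

\medskip
\noindent{\it Proof.} (i) For $|\rho|<1$ consider
$$F(z):=z^{-1}\exp\Big(K\frac{1+\rho z}{1-\rho z}\Big)=e^Kz^{-1}+2Ke^K\rho+\dots$$
On $\T$ we have $|F|\ge1$ and $\int\log|F|\,dm=K$. Take $A=e^K\bar z$ and $h=F-A$.

\smallskip
(ii) Put $a:=e^K$. The function $c(\xi):=a(1-|\xi|^2)/\xi$ maps the annulus $e^{-K}\le|\xi|<1$ onto $0<|c|\le e^{2K}-1$. Choose a finite subset $W$ of the annulus such that every point of the disc $|c|\le e^{2K-1}$ is within distance $1$ of $c(W)$.

Let $U:\D\to\D\setminus W$ be a universal covering map with $U(0)=0$. The radial limits of $U$ lie in $\T\cup W$. By the Riesz uniqueness theorem, each point of $W$ is a radial limit only on a null set. So $U$ is inner. For $\xi\in W$ put
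$$h_\xi:=\frac{a(1-|\xi|^2)}{\xi-U},\qquad\Theta_\xi:=\frac{\xi-U}{1-\bar\xi U}.$$
The function $h_\xi$ is analytic in $\D$, and $h_\xi(0)=c(\xi)$. The function $\Theta_\xi$ is inner and has no zeros, $\Theta_\xi(0)=\xi$, and $h_\xi\Theta_\xi$ is bounded. Almost everywhere on $\T$,
$$a\bar U+h_\xi=a\xi\,\frac{\bar U-\bar\xi}{\xi-U},\qquad\text{so that}\quad|a\bar U+h_\xi|=a|\xi|\ge1 .$$
The functions
$$\big|a\overline{U(\zeta)}+h_\xi(r\zeta)\big|\,|\Theta_\xi(r\zeta)|,\qquad 0<r<1,$$
are uniformly bounded and tend to $a|\xi|$ a.e. as $r\to1$. The nonnegative function $-\log|\Theta_\xi(r\zeta)|$ has mean value $-\log|\xi|$. Hence
$$\limsup_{r\to1}\int_\T\log^+\big|a\bar U+h_\xi(r\,\cdot)\big|\,dm\le\log(a|\xi|)-\log|\xi|=K .$$

Fix $r<1$ so that these integrals are at most $K+1$ for all $\xi\in W$. Let $A$ be a partial sum of the Fourier series of $a\bar U$ with $\|A-a\bar U\|\le1$. It has the required form, since $U(0)=0$. Given $c$, choose $\xi\in W$ with $|c-c(\xi)|\le1$, and put $h:=h_\xi(r\,\cdot)+c-c(\xi)$. Since $\log^+|x+y|\le\log^+|x|+|y|$, we get $\int\log^+|A+h|\,dm\le K+3$. The lemma is proved.

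\subsection{Proof of Proposition \ref{p1}}

First we move the large values of $A+h$ to a set of small measure.

\begin{lemma}\label{l6}
Let $(M,K,G)$ be admissible and $\varepsilon>0$. For every sufficiently large $L$ there exist a finite Borel partition $\{\Delta_i\}$ of the disc $|c|\le e^G$, analytic polynomials $g_i$ and sets $\Omega_i\subset\T$ such that
$$g_i(0)=0,\qquad\|g_i\|_\infty\le2e^L,\qquad m(\Omega_i)\le(K+\varepsilon)/L,$$
and
$$|A+c+g_i|\le1+\varepsilon\quad\text{on }\T\setminus\Omega_i,\ \text{ for every }c\in\Delta_i .$$
\end{lemma}

\noindent{\it Proof.} Take a finite Borel partition in which each $\Delta_i$ has diameter at most $\varepsilon/3$, and choose points $c_i\in\Delta_i$. Fix $i$. Let $F=A+h$ be the function corresponding to $c_i$, and put $v:=\log^+|F|$.

For $L\ge\|v\|_\infty$, divide $\T$ into $\lceil L\rceil$ equal arcs. In each arc $I$ choose a subarc of measure $L^{-1}\int_Iv\,dm$. The union $\Omega$ of these subarcs has measure at most $K/L$.

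The function $L{\bf 1}_\Omega-v$ has $L^1$ norm at most $2K$, and its integral over each arc $I$ is zero. So the outer function $O_L$ with modulus $\exp(L{\bf 1}_\Omega-v)$ and $O_L(0)>0$ tends to $1$ locally uniformly in $\D$ as $L\to\infty$.

We have $|FO_L|\le1$ off $\Omega$, and $|FO_L|\le e^L$ on $\Omega$. The spectrum of $FO_L$ lies in $[-M,\infty)$, and its coefficients with indices $-M,\dots,0$ tend to those of $F$. Let $g$ be the part of $FO_L$ with positive frequencies. Then for large $L$,
$$\|g\|_\infty\le2e^L,\qquad|A+c_i+g|\le1+\varepsilon/3\ \text{ a.e. off }\Omega .$$
Let $g_i$ be a Fej\'er mean of $g$ such that $|g_i-g|\le\varepsilon/3$ outside a set of measure $\varepsilon/L$. Adding the exceptional sets to $\Omega$, we obtain $\Omega_i$. The lemma is proved.

\medskip
We now build $f$ in three steps. As in constructions of Men'shov's type, each correction is a sum of slowly varying cut-offs multiplied by rapidly oscillating polynomials.

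1. Fix $\theta$ with $K/G<\theta<p$. Choose $\varepsilon\in(0,1)$ so small that
$$\sigma:=G-\log(1+2\varepsilon)>0,\qquad\theta_1:=\frac{K+\varepsilon}{(1-\varepsilon)\sigma}<\theta-2\varepsilon .$$
Put $b_k:=e^{-\sigma k}$ and $L_k:=(1-\varepsilon)\sigma k$. We construct trigonometric polynomials $f_k\in\HG$ and decreasing sets $S_k$ such that
\begin{equation}\label{ind}
|f_k|\le(1+2\varepsilon)b_k\quad\text{on }S_k .
\end{equation}
We start from a large index $k_0$, with $f_{k_0}:=b_{k_0}$ and $S_{k_0}:=\T$.

2. Assume that $f_{k-1}$ and $S_{k-1}$ are constructed. Apply Lemma \ref{l6} with $L=L_k$. By (\ref{ind}), $|f_{k-1}/b_k|\le e^G$ on $S_{k-1}$. So $S_{k-1}$ splits into the sets
$$S^i:=\{z\in S_{k-1}:\ f_{k-1}(z)/b_k\in\Delta_i\}.$$
Let $\chi_i$ be the Fej\'er means of ${\bf 1}_{S^i}$, all of the same order. Then $\chi_i\ge0$ and $\sum_i\chi_i\le1$. Take the order so high that
$$2e^{L_k}\sum_i|\chi_i-{\bf 1}_{S^i}|\le\varepsilon$$
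outside a set $Z_k$ of measure at most $2^{-k}m(S_{k-1})$. Define
$$f_k(z):=f_{k-1}(z)+b_k\Big(A(z^n)+\sum_i\chi_i(z)\,g_i(z^n)\Big),$$
where $\{n,2n,\dots,Mn\}\subset\Gamma$ and $n$ exceeds the order of the $\chi_i$. The last sum has only positive frequencies. So $f_k\in\HG$ and $\hat f_k(0)=b_{k_0}$. Furthermore,
\begin{align}
|f_k-f_{k-1}|&\le b_k(\|A\|_\infty+2e^{L_k})\le Ce^{-\varepsilon\sigma k}&&\text{on }\T,\label{all}\\
|f_k-f_{k-1}|&\le b_k(\|A\|_\infty+\varepsilon)&&\text{off }S_{k-1}\cup Z_k.\label{off}
\end{align}
By Lemma \ref{l6}, the inequality in (\ref{ind}) holds on the set
$$S_k':=\bigcup_i\{z\in S^i:\ z^n\notin\Omega_i\}\setminus Z_k .$$
By Fej\'er's lemma, $m\{z\in S^i:z^n\in\Omega_i\}\to m(S^i)m(\Omega_i)$ as $n\to\infty$. So we can choose $n$ such that
$$m(S_k')\ge(1-\theta_1/k-2^{1-k})\,m(S_{k-1}).$$
Set aside a subset $Y_k\subset S_k'$ of measure $(\varepsilon/k)\,m(S_k')$, and put $S_k:=S_k'\setminus Y_k$. If $k_0$ is large, then
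$$m(S_k)\ge(1-\theta/k)\,m(S_{k-1}).$$

3. By (\ref{all}), the polynomials $f_k$ converge uniformly to a continuous function $f\in\HG$ with $\hat f(0)\neq0$. By step 2, there is $c>0$ such that
$$m(S_k)\ge ck^{-\theta},\qquad m(Y_k)\ge ck^{-1-\theta}.$$
The sets $Y_k$ are pairwise disjoint, and $Y_k$ does not meet $S_j$ for $j\ge k$. Hence (\ref{off}) gives
$$|f|\le Ce^{-\sigma k}\quad\text{on }Y_k\setminus\bigcup_{j>k}Z_j .$$
This set has measure at least $ck^{-1-\theta}-2^{-k}$. Since $p>\theta$, the series $\sum k^{p-1-\theta}$ diverges. Therefore $\int(\log^-|f|)^p\,dm=\infty$. This proves Proposition \ref{p1} and Theorem \ref{t5}.

\section{Remarks}\label{s5}

1. Theorems \ref{t2} and \ref{t3}(i) hold for arbitrary spectral measures $w\,dm+d\mu_s$, with $\mu_s$ singular. It suffices to know that every measure $\nu$ whose negative spectrum lies in $-\Gamma$ is absolutely continuous. For lacunary $\Gamma$ this is a theorem of Rudin \cite{R}. Under (B), apply the theorem of F. and M. Riesz to the difference between $\nu$ and its rotation by a root of unity of order $b^k$. It shows that the singular part of $\nu$ is invariant under all these rotations, and so it vanishes.

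\medskip\noindent
2. Let $p(\Gamma)$ be the supremum of those $p$ for which (A$_p$) implies completeness of $E(\N\setminus\Gamma)$. We have shown that $p(\Gamma)=1$ for finite sets and $p(\Gamma)\le e/(e+2)$ for all infinite sets. We have also shown that $p(\Gamma)>0$ for all lacunary sets, and that $p(\Gamma)=1/2$ under (B) and all (C$_M$). For a $q$-lacunary set with $q>2$, and for $\{2^k\}$, our results give
$$1/2\le p(\Gamma)\le e/(e+2),$$
but not the exact value. We do not know whether $p(\Gamma)\ge1/2$ for every lacunary set, nor what happens in Theorem \ref{t3} at $p=1/2$.

\begin{thebibliography}{99}

\bibitem{A97} A. B. Aleksandrov, Gap series and pseudocontinuations. An arithmetic approach, Algebra i Analiz 9 (1997), no. 1, 3--31.

\bibitem{BKS} A. Borichev, A. Kononova, M. Sodin, Notes on the Szeg\H{o} minimum problem. I. Measures with deep zeroes, arXiv:1902.00874.

\bibitem{CW} N. Chandgotia, B. Weiss, Predictive sets, arXiv:1911.04935.

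\bibitem{DSS} R. G. Douglas, H. S. Shapiro, A. L. Shields, Cyclic vectors and invariant subspaces for the backward shift operator, Ann. Inst. Fourier 20 (1970), 37--76.

\bibitem{GS} U. Grenander, G. Szeg\H{o}, Toeplitz Forms and Their Applications, Univ. of California Press, 1958.

\bibitem{KPI} Y. Kasahara, M. Pourahmadi, A. Inoue, Applications of a finite-dimensional duality principle to some prediction problems, arXiv:0708.3895.

\bibitem{K41} A. N. Kolmogorov, Stationary sequences in Hilbert space, Bull. Moscow State Univ. Math. 2 (1941), no. 6, 1--40.

\bibitem{K45} M. G. Krein, On a problem of extrapolation of A. N. Kolmogorov, Dokl. Akad. Nauk SSSR 46 (1945), 306--309.

\bibitem{N93} F. L. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, Algebra i Analiz 5 (1993), no. 4, 3--66.

\bibitem{Ni} A. Nishry, Topics in the Value Distribution of Random Analytic Functions, arXiv:1310.7542.

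\bibitem{OU} A. Olevskii, A. Ulanovskii, On the Szeg\H{o}--Kolmogorov prediction theorem, Israel J. Math. 246 (2021), 335--351; arXiv:1912.10665.

\bibitem{P} C. Paulsen, On a density problem related to a theorem of Szeg\H{o}, arXiv:2511.08739.

\bibitem{R} W. Rudin, Trigonometric series with gaps, J. Math. Mech. 9 (1960), 203--227.

\bibitem{V} A. L. Volberg, The logarithm of an almost analytic function is summable, Dokl. Akad. Nauk SSSR 265 (1982), 1297--1302.

\bibitem{Z} A. Zygmund, Trigonometric Series, 2nd ed., Cambridge Univ. Press, 1959.

\end{thebibliography}
\end{document}
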